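\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathscr{M}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\QQ}{\mathcal{Q}_{\nabla}}
\newcommand{\pt}{/\hspace*{-3pt}/_{\nabla}}
\newcommand{\dom}{\mathrm{Dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lp}{\Gamma_{L^p}(\M,\E)}

\title[Feynman-Kac formula for accretive perturbations]{Feynman-Kac formula for accretive perturbations of order $\leq 1$, and its range of validity}
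\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J65, Secondary 47D08, 47B44}

\begin{document}

\begin{abstract}
Let $L=\nabla^\dagger\nabla/2+Q$ act on a metric vector bundle over a Riemannian manifold, where $Q$ has order $\leq1$ and smooth coefficients. Boldt and G\"uneysu proved a Feynman-Kac formula in $L^2$ when $L$ is sectorial and the path functional has locally bounded second moments. We remove both assumptions. For every $1\leq p<\infty$, if $L$ has any realization that generates a quasi-contractive semigroup in $L^p$, then it has one for which the formula holds at each time, point and section for which the expectation exists. Quasi-contractivity is sharp: the formula can fail when the closure of $L$ generates a holomorphic semigroup in $L^2$ of norm $\leq1+\epsilon$ at positive times. We also show that, for bounded compactly supported sections, the existence of the expectation is governed by a finite flag of smooth $L$-invariant subbundles. Applications include Kato class coefficients and drifts of arbitrary growth.
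\end{abstract}

\maketitle

\section{Introduction}

Let $\nabla$ be a metric connection on a complex metric vector bundle $\E$ over a Riemannian manifold $\M$. Let $Q=\sigma_1(Q)\nabla+Q_\nabla$ be a differential operator of order $\leq 1$ with smooth coefficients, split into its first and zeroth order parts. The covariant Feynman-Kac formula is the identity
\begin{align}\label{FK}
\e^{-tH}\Psi(x)=\IE^x\left[1_{\{t<\zeta\}}\QQ(t)\pt(t)^{-1}\Psi(\bb_t)\right].
\end{align}
Here
\begin{itemize}
\item $H$ is a suitable realization of $L:=\nabla^\dagger\nabla/2+Q$,
\item $\bb$ is Brownian motion on $\M$, with lifetime $\zeta$ and parallel transport $\pt$,
\item $\QQ$ solves the It\^o equation
\begin{align}\label{ito}
\dd\QQ(t)=-\QQ(t)\pt(t)^{-1}\big(\sigma_1(Q)^\flat(\dd\bb_t)+Q_\nabla(\bb_t)\dd t\big)\pt(t),\quad\QQ(0)=1.
\end{align}
\end{itemize}
For self-adjoint $Q$ of order zero we refer to \cite{DT,G}, and for compact $\M$ to \cite{N}. General $Q$ on noncompact manifolds were treated by Boldt and G\"uneysu. Their main result \cite[Theorem 2.2]{BG} gives \eqref{FK} for all $t>0$, $x\in\M$, $\Psi\in\Gamma_{L^2}(\M,\E)$ under two assumptions:
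\begin{itemize}
\item the form of $L$ on $\Gamma_{C_c^\infty}(\M,\E)$ is sectorial, and $H=H^\nabla_Q$ is the operator of its closure,
\item for all $t>0$ and all compact $K\subset\M$,
\begin{align}\label{moment}
\sup_{x\in K}\IE^x\left[1_{\{t<\zeta\}}|\QQ(t)|^2\right]<\infty.
\end{align}
\end{itemize}
Milatovic and Saratchandran \cite{MS} obtained a version in weighted $L^p$-spaces for operators of Ornstein-Uhlenbeck type, whose first order part is a vector field. For recent $L^p$-theory of systems coupled at first order, again based on sectorial forms, see \cite{ALM}.

Sectoriality already excludes $\Delta/2+ix$ on the real line. The aim of this paper is to do without it, and without \eqref{moment}. Our main result, Theorem \ref{main} below, is the following:\vspace{2mm}

\emph{Let $1\leq p<\infty$, $\omega\in\IR$, and assume
\begin{align}\label{acc}
\Re\int\big((L+\omega)\phi,|\phi|^{p-2}\phi\big)\dd\mu\geq0\quad\text{for all $\phi\in\Gamma_{C_c^\infty}(\M,\E)$}.
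\end{align}
Then $L$ has a realization $H$ in $\Lp$ with $\|\e^{-tH}\|\leq\e^{\omega t}$ such that \eqref{FK} holds for every triple $(t,x,\Psi)$ for which the expectation converges absolutely. If $p=2$ and $L$ is sectorial, one can take $H=H^\nabla_Q$.}\vspace{2mm}

Condition \eqref{acc} is necessary for the existence of any realization with $\|\e^{-tH}\|\leq\e^{\omega t}$. So among quasi-contractive semigroups no assumption is left to remove.

The proof in \cite{BG} obtains $\e^{-tH}$ as the limit of the Dirichlet semigroups of an exhaustion. For real scalar operators such a limit exists by monotonicity, as in Stannat's work \cite{St}. Under \eqref{acc} alone it need not exist (Proposition \ref{osc}). In $L^2$, Phillips' extension theorem \cite{Ph} provides generators, but does not relate them to the expectation. We start from a subsequential limit $F_t$ of Dirichlet semigroups, which is not known to be a semigroup, and take a second limit of the resolvents of $(1-F_h)/h$. The second limit is only local in space, and the Brezis-Lieb lemma shows that accretivity survives it.\vspace{2mm}

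Next one may ask whether a bound $\|\e^{-tH}\|\leq C\e^{\omega t}$ with $C>1$ suffices, at least when there is no choice of realization. Theorems \ref{core} and \ref{sharp} answer this:\vspace{2mm}

\emph{Let $H$ be the closure of $L$ in $\Lp$, and let $-H$ generate a strongly continuous semigroup. If at one pair $(t_0,x_0)$ the expectation exists for all $\Psi\in\Lp$, then \eqref{FK} holds wherever the expectation exists. Without this condition \eqref{FK} can fail, even if $p=2$, the semigroup is holomorphic, $\|\e^{-tH}\|\leq1+\epsilon$ for all $t>0$, and the expectation exists for all $t$, $x$ and all bounded compactly supported $\Psi$.}\vspace{2mm}

It remains to say when the expectation exists. We prove a Harnack inequality (Proposition \ref{harnack}) which carries absolute convergence from one point to all points at earlier times. It leads to a necessary and sufficient condition for \eqref{FK} to hold for all $(t,x,\Psi)$ with $\|\e^{-tH}\|\leq\e^{\omega t}$ (Corollary \ref{iff}), and to Theorem \ref{flag}, which needs no assumption on $Q$:\vspace{2mm}

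\emph{There is a decreasing family $(\E^t)_{t\geq0}$ of smooth $L$-invariant subbundles of $\E$ with the following property. Except for at most $\operatorname{rank}\E$ values of $t$, the expectation in \eqref{FK} exists for a bounded compactly supported $\Psi$ if and only if $\Psi$ is almost everywhere a section of $\E^t$.}\vspace{2mm}

Finally, Section \ref{appl} treats unbounded coefficients. In particular it replaces the boundedness assumptions of \cite[Proposition 2.6]{BG} by Kato conditions, as asked in the introduction of \cite{BG}.

\section{Main results}

Throughout, $\M$ is connected, without boundary and of dimension $m$. It has volume measure $\mu$, Laplacian $\Delta\geq0$ and minimal heat kernel $\mathsf p(t,x,y)$ for $\Delta/2$. The rank of $\E$ is finite. We fix $p\in[1,\infty)$, with dual exponent $p'$, and write $\langle\Psi,\phi\rangle=\int(\Psi,\phi)\dd\mu$. A \emph{test section} is an element of $\Gamma_{C_c^\infty}(\M,\E)$. A \emph{regular domain} is a connected, relatively compact open set with smooth (possibly empty) boundary. An \emph{exhaustion} is a sequence of regular domains with $\overline{U_l}\subset U_{l+1}$ and $\bigcup_lU_l=\M$.

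We realize $\bb$ on path space, with laws $\IP^x$ and shifts $\theta_s$, and denote by $\tau_U$ the exit time from $U$. For a Borel section $\Psi$ put
$$
X_t:=1_{\{t<\zeta\}}\QQ(t)\pt(t)^{-1},\qquad N_\Psi(t,x):=\IE^x\big[|X_t\Psi(\bb_t)|\big]\in[0,\infty],
$$
and
$$
T_t\Psi(x):=\IE^x\big[X_t\Psi(\bb_t)\big]\quad\text{if }N_\Psi(t,x)<\infty.
$$
Let $k_t(x,y):=\mathsf p(t,x,y)\,\IE^x[\,|X_t|\mid\bb_t=y]$, so that $\IE^x[|X_t|f(\bb_t)]=\int k_t(x,\cdot)f\dd\mu$ for $f\geq0$.

We use the following standard properties of \eqref{ito}. Before $\zeta$, the process $\QQ$ is invertible, and its inverse solves a linear It\^o equation too. For a regular domain $U$ both equations have bounded coefficients up to $\tau_U$, so
\begin{align}\label{loc}
\sup_{x\in U}\IE^x\Big[\sup_{s\leq t\wedge\tau_U}\big(|X_s|^2+|X_s^{-1}|^2\big)\Big]<\infty\quad\text{for all }t>0.
\end{align}
Moreover $X$ is multiplicative, $X_{r+s}=X_r\,(X_s\circ\theta_r)$, also when $r$ is a stopping time. The strong Markov property therefore gives, for $0<r\leq t$ and stopping times $\tau\leq t$,
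\begin{align}\label{markov}
\IE^x\big[1_{\{r<\zeta\}}|X_r^{-1}|^{-1}N_\Psi(t-r,\bb_r)\big]\leq N_\Psi(t,x)\leq\IE^x\big[|X_\tau|N_\Psi(t-\tau,\bb_\tau)\big].
\end{align}
If $r,s>0$ and $N_\Psi(r+s,x)<\infty$, then $T_s\Psi$ is defined a.e.\ by \eqref{markov}, and conditioning at time $r$ gives
\begin{align}\label{semi}
N_{T_s\Psi}(r,x)\leq N_\Psi(r+s,x),\qquad T_rT_s\Psi(x)=T_{r+s}\Psi(x).
\end{align}

On a regular domain $U$ the operator $L$ is sectorial. Let $P^U_t$ be its Dirichlet semigroup in $\Gamma_{L^2}(U,\E)$, applied to sections over $\M$ by restriction and extension by zero. By \eqref{loc}, the theorem of Boldt and G\"uneysu applies to the manifold $U$:
\begin{align}\label{dir}
P_t^U\Psi(x)=\IE^x\big[1_{\{t<\tau_U\}}X_t\Psi(\bb_t)\big]\quad\text{for all }t>0,\ x\in U,\ \Psi\in\Gamma_{L^2}(U,\E).
\end{align}
If $\phi$ is a test section supported in $U$, then $P_t^U\phi$ is smooth on $[0,\infty)\times\overline U$, vanishes on $\partial U$, and
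\begin{align}\label{duh}
P_t^U\phi=\phi-\int_0^tP_s^UL\phi\,\dd s.
\end{align}

\begin{definition}
We call $L$ \emph{$\omega$-accretive in $L^p$} if \eqref{acc} holds, where $\phi^*:=|\phi|^{p-2}\phi$ is read as $0$ on $\{\phi=0\}$. A \emph{realization} of $L$ is an operator $H$ in $\Lp$ whose domain contains the test sections, with $H\Psi=L\Psi$ as distributions for all $\Psi\in\dom(H)$.
\end{definition}

If $H$ is a realization and $-H$ generates a strongly continuous semigroup, then $\e^{-tH}\Psi$ solves $(\partial_t+L)u=0$ in distributions. By Theorem \ref{reg} it has a smooth representative on $(0,\infty)\times\M$, and $\e^{-tH}\Psi(x)$ always refers to it.

\begin{theorem}\label{main}
Let $1\leq p<\infty$ and let $L$ be $\omega$-accretive in $L^p$.\\
a) There is a realization $H$ of $L$ such that $-H$ generates a strongly continuous semigroup with $\|\e^{-tH}\|\leq\e^{\omega t}$, and
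\begin{align}\label{claim}
\e^{-tH}\Psi(x)=T_t\Psi(x)\quad\text{whenever }t>0,\ x\in\M,\ \Psi\in\Lp,\ N_\Psi(t,x)<\infty.
\end{align}
b) If $p=2$ and $L$ is sectorial, then a) holds with $H=H^\nabla_Q$. In addition, for every exhaustion and all $t>0$, $x\in\M$, $\Psi\in\Gamma_{L^2}(\M,\E)$,
\begin{align}\label{improper}
\e^{-tH^\nabla_Q}\Psi(x)=\lim_{l\to\infty}\IE^x\big[1_{\{t<\tau_{U_l}\}}X_t\Psi(\bb_t)\big].
\end{align}
\end{theorem}

\begin{remark}\label{rem}
a) As observed in \cite{BG}, one has $\sup_y\mathsf p(t,x,y)<\infty$, and so by Cauchy-Schwarz $\IE^x[|X_t|^2]<\infty$ implies $k_t(x,\cdot)\in L^2(\M)$. Thus Theorem \ref{main} contains \cite[Theorem 2.2]{BG}.\\
b) Let $\overline L$ be the closure in $\Lp$ of $L$ on test sections. If $-\overline L$ generates a semigroup of norm $\leq\e^{\omega t}$, then \eqref{acc} holds and $H=\overline L$, by the facts in the appendix.
\end{remark}

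We prepare the proof with two propositions. The first holds for every $Q$. Its proof ends with a familiar iteration for mean value inequalities, cf.\ \cite{LS}.

\begin{proposition}\label{harnack}
Let $0<t_1\leq t_2<t_0$, let $U$ be a regular domain, $x_0\in U$, and let $K\subset U$ be compact. There is $C<\infty$ such that for all Borel sections $\Psi$ and all $x\in K$,
\begin{align}
N_\Psi(t,x)&\leq CN_\Psi(t_0,x_0)&&\text{if }t_1\leq t\leq t_2,\label{h1}\\
N_\Psi(t,x)&\leq C\big(N_\Psi(t_0,x_0)+\|1_U\Psi\|_\infty\big)&&\text{if }0<t\leq t_2.\label{h2}
\end{align}
In particular, $N_\Psi(t_0,x_0)<\infty$ implies $N_\Psi<\infty$ on $(0,t_0)\times\M$.
\end{proposition}

\begin{proof}
The constants below are independent of $\Psi$ and of the data outside $\overline U$. By monotone convergence we may therefore replace $\M$ by a regular domain containing $\overline U$, and $\Psi$ by $1_{\{|\Psi|\leq n\}}\Psi$. Then $N:=N_\Psi$ is bounded on $[0,t_0]\times\M$ by \eqref{loc}. Put $A:=N(t_0,x_0)$. Choose $\rho_0\in(0,1)$ such that the $3\rho_0$-neighbourhood $K'$ of $K$ is relatively compact in $U$ and the injectivity radius exceeds $2\rho_0$ on $K'$.

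Let $0<s\leq t_2$ and $r:=t_0-s$. The scalar Dirichlet heat kernel of $U$ has a positive lower bound on $[t_0-t_2,t_0]\times\{x_0\}\times K'$. Hence Cauchy-Schwarz, \eqref{markov} and \eqref{loc} give
\begin{align}\label{weak}
\int_{K'}N(s,\cdot)^{1/2}\dd\mu&\leq C\,\IE^{x_0}\big[1_{\{r<\tau_U\}}N(s,\bb_r)^{1/2}\big]\\
&\leq CA^{1/2}\,\IE^{x_0}\big[1_{\{r<\tau_U\}}|X_r^{-1}|\big]^{1/2}\leq CA^{1/2}.\nonumber
\end{align}

Now let $d(y,K)<2\rho_0$, $0<\rho\leq\rho_0$, $\delta:=\rho^3$, $\tau:=\tau_{B(y,\rho)}$, and
$$
S:=\sup\{N(s',y'):s'>0,\ 0\leq s-s'\leq\delta,\ d(y,y')\leq\rho\}.
$$
It\^o's formula for $d(y,\cdot)^2$ gives $\IP^y(\tau\leq\delta)\leq C\delta/\rho^2=C\rho$. The law of $\bb_\delta$ on $\{\delta<\tau\}$ has a density $\leq C\delta^{-m/2}$. If $s>\delta$, we apply \eqref{markov} with the stopping time $\tau\wedge\delta$, followed by Cauchy-Schwarz, \eqref{loc} and \eqref{weak}:
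$$
N(s,y)^2\leq C\rho S^2+C\rho^{-3m/2}\int_{B(y,\rho)}N(s-\delta,\cdot)^2\dd\mu\leq C\rho S^2+C\rho^{-3m/2}S^{3/2}A^{1/2}.
$$
If $s\leq\delta$, the stopping time $\tau\wedge s$ gives $N(s,y)^2\leq C\rho S^2+C\|1_U\Psi\|_\infty^2$ instead. After decreasing $\rho_0$, Young's inequality yields
\begin{align}\label{step}
N(s,y)\leq2^{-3m-1}S+C\rho^{-3m}A',
\end{align}
where $A':=A+\|1_U\Psi\|_\infty$, and $A'$ can be replaced by $A$ if $s>\delta$. We also arrange $2\rho_0^3<t_1$.

Fix $x\in K$ and $0<t\leq t_2$. Put $\rho_i:=2^{-i}\rho_0$, and let $S_j$ be the supremum of $N(s,y)$ over
$$
s>0,\qquad0\leq t-s\leq\sum_{0\leq i<j}\rho_i^3,\qquad d(x,y)\leq\sum_{0\leq i<j}\rho_i.
$$
Then \eqref{step} gives $S_j\leq2^{-3m-1}S_{j+1}+C2^{3mj}A'$. Since $(S_j)$ is bounded, iteration shows $N(t,x)=S_0\leq2CA'$, which is \eqref{h2}. If $t\geq t_1$, the case $s\leq\delta$ never occurs, and we get \eqref{h1}.
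\end{proof}

\begin{proposition}\label{contr}
Let $L$ be $\omega$-accretive in $L^p$ and let $U$ be a regular domain. Then $P_t^U$ extends from test sections to a strongly continuous semigroup in $\Gamma_{L^p}(U,\E)$ of norm $\leq\e^{\omega t}$. For $\Psi\in\Lp$ the section $P_t^U\Psi$ is a smooth solution of $(\partial_t+L)u=0$ on $(0,\infty)\times U$, and \eqref{dir} holds whenever $N_\Psi(t,x)<\infty$.
\end{proposition}

\begin{proof}
Adding $\omega$ to $Q$ multiplies $P^U_t$ and $X_t$ by $\e^{-\omega t}$, so let $\omega=0$. We claim that
\begin{align}\label{bdry}
\Re\int_U(Lu,u^*)\dd\mu\geq0\quad\text{if $u$ is smooth on $\overline U$ and $u|_{\partial U}=0$}.
\end{align}
We may assume $\partial U\neq\emptyset$. Let $\varrho:=d(\cdot,\partial U)$ and $\chi:=\eta(\varrho/\epsilon)$ on $U$, where $\eta$ is smooth and nondecreasing, $\{\eta=0\}=(-\infty,1/2]$, and $\eta=1$ on $[1,\infty)$. For small $\epsilon$ we apply \eqref{acc} to $\chi u$, using
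$$
L(\chi u)=\chi Lu+r_\epsilon,\qquad r_\epsilon:=\tfrac12(\Delta\chi)u-\nabla_{\operatorname{grad}\chi}u+\sigma_1(Q)(\dd\chi)u.
$$
The term $r_\epsilon$ is $O(1/\epsilon)$. It is supported in a set of volume $O(\epsilon)$ on which $|u|=O(\epsilon)$. Its contribution is thus $O(\epsilon^{p-1})$, and $\epsilon\to0$ proves \eqref{bdry} if $p>1$. If $p=1$, an integration by parts shows that its contribution is
$$
\Re\int_U(r_\epsilon,u^*)\dd\mu=-\frac12\int_U(\dd\chi,\dd|u|)\dd\mu+O(\epsilon).
$$
Near $\partial U$ we have $u=\varrho v$ with $v$ smooth, so $(\dd\varrho,\dd|u|)\geq-C\varrho$ a.e. As $\eta'\geq0$, the contribution is at most $C\epsilon$, and \eqref{bdry} follows again.

By H\"older's inequality, \eqref{bdry} implies $\|u\|_p\leq\|u+hLu\|_p$ for $h>0$. Let $u_t:=P_t^U\phi$ for a test section $\phi$ in $U$. Then $u_{t-h}=u_t+hLu_t+O(h^2)$, so $\|u_t\|_p\leq\|u_{t-h}\|_p+O(h^2)$, uniformly for bounded $t\geq h$. Hence $\|u_t\|_p\leq\|\phi\|_p$, and the extension exists.

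By density $P_t^U\Psi$ is a distributional solution. By Theorem \ref{reg} it is smooth, and $\Psi\mapsto P_t^U\Psi(x)$ is $L^p$-continuous. On bounded sections the extension agrees with the $L^2$-semigroup, so \eqref{dir} holds for $1_{\{|\Psi|\leq n\}}\Psi$. If $N_\Psi(t,x)<\infty$, we let $n\to\infty$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Again let $\omega=0$.\vspace{1mm}

\emph{Step 1: a limit of Dirichlet semigroups.} Fix an exhaustion. By Proposition \ref{contr} and Theorem \ref{reg}, on each compact subset of $(0,\infty)\times\M$ each derivative of $P_t^{U_l}\Psi(x)$ is bounded by $C\|\Psi\|_p$ for large $l$. Since $\Lp$ is separable, we may pass to a subsequence such that
$$
F_t\Psi(x):=\lim_{l\to\infty}P_t^{U_l}\Psi(x)
$$
exists in $C^\infty((0,\infty)\times\M)$ for all $\Psi\in\Lp$. Put $F_0:=1$. By Proposition \ref{contr} and dominated convergence,
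\begin{align}\label{FT}
F_t\Psi(x)=T_t\Psi(x)\quad\text{if }t>0,\ \Psi\in\Lp,\ N_\Psi(t,x)<\infty.
\end{align}
Fatou's lemma and \eqref{duh} give $\|F_t\|\leq1$ and, for test sections $\phi$ and $s,t\geq0$,
\begin{align}\label{taylor}
\|F_t\phi-F_s\phi\|_p\leq|t-s|\,\|L\phi\|_p,\qquad\|F_t\phi-\phi+tL\phi\|_p\leq\tfrac12t^2\|L(L\phi)\|_p.
\end{align}
So $F$ is strongly continuous on $[0,\infty)$. As $(\partial_t+L)F_t\Psi=0$, we obtain
\begin{align}\label{weakeq}
\langle F_t\Psi,\phi\rangle=\langle\Psi,\phi\rangle-\int_0^t\langle F_s\Psi,L^\dagger\phi\rangle\dd s.
\end{align}

\emph{Step 2: construction of $H$.} For $h>0$ consider, as in Chernoff's product formula \cite{Ch},
$$
G_h:=\frac{1-F_h}{h},\qquad R_h:=(1+G_h)^{-1}=\sum_{k=0}^\infty\frac{h}{(1+h)^{k+1}}F_h^k.
$$
The weights sum to $1$, so $\|R_h\|\leq1$. Given $\Psi$, put $w(t):=F_{t-kh}F_h^k\Psi$ for $kh\leq t\leq(k+1)h$. This curve is continuous, has norm $\leq\|\Psi\|_p$, and by \eqref{weakeq} solves $(\partial_t+L)w=0$ in distributions on all of $(0,\infty)\times\M$. For a regular domain $U$ and $\delta>0$, Theorem \ref{reg} on the interval $(kh-\delta,kh+\delta)$ thus gives
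$$
\|F_h^k\Psi\|_{C^1(\overline U)}\leq C_{U,\delta}\|\Psi\|_p\quad\text{whenever }kh\geq\delta.
$$
The terms with $kh<\delta$ contribute at most $(\delta+h)\|\Psi\|_p$ in norm to $R_h\Psi$. Hence $(R_{1/n}\Psi)_n$ is totally bounded in $\Gamma_{L^p}(U,\E)$. A diagonal argument yields $h_n\to0$ and a contraction $R$ with
$$
R_{h_n}\Psi\to R\Psi\quad\text{in $L^p_{\mathrm{loc}}$, for all }\Psi\in\Lp.
$$
Write $u_n:=R_{h_n}\Psi$ and $u:=R\Psi$. Using \eqref{weakeq} twice, we find for test sections $\phi$
$$
\langle\Psi-u_n,\phi\rangle=\langle G_{h_n}u_n,\phi\rangle=\frac1{h_n}\int_0^{h_n}\langle F_su_n,L^\dagger\phi\rangle\dd s=\langle u_n,L^\dagger\phi\rangle+O(h_n).
$$
Thus $(1+L)u=\Psi$. In particular $R$ is injective, and $H:=R^{-1}-1$, defined on the range of $R$, acts as $L$. Furthermore,
\begin{align}\label{gen}
G_hv\to g\text{ in $L^p$ as }h\to0\quad\Longrightarrow\quad v\in\dom(H),\ Hv=g,
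\end{align}
because $R_h(v+g)-v=R_h(g-G_hv)\to0$. By \eqref{taylor} this applies to test sections, so $H$ is a realization of $L$.\vspace{1mm}

\emph{Step 3: $-H$ is a generator.} Let $0<\lambda<1$. Since $\|F_h\|\leq1$,
$$
\|u_n\|_p\leq\|u_n+\lambda G_{h_n}u_n\|_p=\|(1-\lambda)u_n+\lambda\Psi\|_p=\|u+\lambda Hu+(1-\lambda)(u_n-u)\|_p.
$$
Along a subsequence, $\|u_n-u\|_p^p$ tends to some $\kappa\in[0,\infty)$. Then \eqref{BL} gives
$$
\|u\|_p^p+\kappa\leq\|u+\lambda Hu\|_p^p+(1-\lambda)^p\kappa.
$$
Hence $\|u\|_p\leq\|u+\lambda Hu\|_p$ for $0<\lambda<1$, and by convexity for all $\lambda>0$. As $1+H$ is onto, Theorem \ref{LP} shows that $-H$ generates a contraction semigroup.\vspace{1mm}

\emph{Step 4: the formula.} Let $\Psi\in\Lp$ and $N_\Psi(t,x)<\infty$. By Proposition \ref{harnack}, $N_\Psi$ is finite on $(0,t)\times\M$. So \eqref{FT} and \eqref{semi} give
$$
F_hF_s\Psi=T_hT_s\Psi=T_{h+s}\Psi=F_{h+s}\Psi\quad\text{for }h,s>0,\ h+s<t.
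$$
For $0<\epsilon<t$ and $0\leq s<t-\epsilon$ put $v(s):=\epsilon^{-1}\int_s^{s+\epsilon}F_r\Psi\,\dd r$. This is a $C^1$-curve in $\Lp$, and $F_hv(s)=v(s+h)$ for small $h$. By \eqref{gen}, $v(s)\in\dom(H)$ and $v'(s)=-Hv(s)$. Therefore $v(s)=\e^{-sH}v(0)$. Letting $\epsilon\to0$ and then $s\to t$, we get $F_t\Psi=\e^{-tH}\Psi$. Both sides are smooth, so they agree at $x$, and \eqref{FT} proves a).\vspace{1mm}

\emph{Step 5: the sectorial case.} For large $\lambda$, the closed form of $L+\lambda$ is bounded and coercive on its domain $\mathscr V$. The closures $\mathscr V_l$ of $\Gamma_{C_c^\infty}(U_l,\E)$ in $\mathscr V$ increase and have dense union. The Dirichlet resolvent $\int_0^\infty\e^{-\lambda t}P_t^{U_l}\Psi\,\dd t$ is the Galerkin approximation of $(\lambda+H_Q^\nabla)^{-1}\Psi$ in $\mathscr V_l$, and converges to it by C\'ea's lemma. Uniqueness of Laplace transforms gives $F_t=\e^{-tH_Q^\nabla}$. By \eqref{gen}, $H$ extends $H_Q^\nabla$, so the two are equal. Since $F$ does not depend on the subsequence, \eqref{dir} gives \eqref{improper}.
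\end{proof}

The next two results use the following identity. Suppose that $N_\phi(t_0,x_0)<\infty$ for all test sections $\phi$. Then \eqref{h2} and \eqref{dir} allow dominated convergence in \eqref{duh} along an exhaustion, and so
\begin{align}\label{duh2}
T_t\phi(x)=\phi(x)-\int_0^tT_sL\phi(x)\,\dd s\quad\text{for all }0<t<t_0,\ x\in\M.
\end{align}

\begin{corollary}\label{iff}
The following are equivalent:
\begin{itemize}
\item[(i)] $T_t\Psi(x)$ exists for all $t>0$, $x\in\M$, $\Psi\in\Lp$, and $(T_t)$ is a strongly continuous semigroup in $\Lp$ with $\|T_t\|\leq\e^{\omega t}$.
\item[(ii)] $L$ is $\omega$-accretive in $L^p$, and there is a point $x_0$ such that $k_t(x_0,\cdot)\in L^{p'}(\M)$ for arbitrarily large $t$.
\end{itemize}
In this case $T_t=\e^{-tH}$ for a realization $H$ of $L$.
\end{corollary}

\begin{proof}
Assume (ii). As $N_\Psi(t,x_0)\leq\|k_t(x_0,\cdot)\|_{p'}\|\Psi\|_p$, Proposition \ref{harnack} shows that $N_\Psi$ is finite everywhere, and Theorem \ref{main} applies.

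Assume (i), and let $(\varepsilon_j)$ be a Borel orthonormal frame of $\E$. For $0\leq f\in L^p(\M)$ we have $\int k_t(x,\cdot)f\dd\mu\leq\sum_jN_{f\varepsilon_j}(t,x)<\infty$, so $k_t(x,\cdot)\in L^{p'}(\M)$. By \eqref{duh2} the generator of $(T_t)$ equals $-L$ on test sections. This implies \eqref{acc} (cf.\ appendix).
\end{proof}

We now leave the quasi-contractive setting. As the last proof shows, the condition on $k_{t_0}$ below says that $T_{t_0}\Psi(x_0)$ exists for all $\Psi\in\Lp$.

\begin{theorem}\label{core}
Assume that $-\overline L$ generates a strongly continuous semigroup in $\Lp$, and that $k_{t_0}(x_0,\cdot)\in L^{p'}(\M)$ for one $t_0>0$ and one $x_0\in\M$. Then \eqref{claim} holds with $H=\overline L$.
\end{theorem}

\begin{proof}
Put $S_t:=\e^{-tH}$. Fix $x$, $0<t<t_0$ and a regular domain $U$ containing $x$ and $x_0$. Write $\Lambda_s\Psi:=T_s\Psi(x)$. By Proposition \ref{harnack},
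\begin{align}
|\Lambda_s\Psi|&\leq C_a\|\Psi\|_p&&\text{if }0<a\leq s\leq t,\label{l1}\\
|\Lambda_s\Psi|&\leq C(\|\Psi\|_p+\|1_U\Psi\|_\infty)&&\text{if }0<s\leq t.\label{l2}
\end{align}
The test sections form a core for $H$, so \eqref{duh2} and \eqref{l1} give
\begin{align}\label{l3}
(\Lambda_{s'}-\Lambda_s)\Psi=-\int_s^{s'}\Lambda_rH\Psi\,\dd r\quad\text{for }\Psi\in\dom(H),\ 0<s<s'\leq t.
\end{align}
Let $\phi$ be a test section and $g(s):=\Lambda_sS_{t-s}\phi$. For $a\leq s<s'\leq t$,
$$
g(s')-g(s)=\int_s^{s'}\Big((\Lambda_s-\Lambda_r)S_{t-s'}L\phi+\Lambda_s(S_{t-r}-S_{t-s'})L\phi\Big)\dd r.
$$
Since $L\phi\in\dom(H)$, the integrand is $O(s'-s)$ by \eqref{l1} and \eqref{l3}. So $g$ is constant on $(0,t]$.

By \eqref{duh2}, $\Lambda_s\Psi\to\Psi(x)$ as $s\to0$ for test sections. By \eqref{l2} and a cutoff, the same holds for all smooth $\Psi\in\Lp$. Also $S_{t-s}\phi\to S_t\phi$ in $L^p$ and uniformly on $U$. Hence $T_t\phi(x)=g(t)=g(0+)=S_t\phi(x)$. Both sides are $L^p$-continuous in $\phi$, by \eqref{l1} and Theorem \ref{reg}. This proves $T_t\Psi(x)=S_t\Psi(x)$ for all $t<t_0$, $x\in\M$ and $\Psi\in\Lp$.

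Finally let $t>0$ be arbitrary with $N_\Psi(t,x)<\infty$, and choose $h=t/n<t_0$. Proposition \ref{harnack}, \eqref{semi} and induction give $T_{jh}\Psi=S_{jh}\Psi$ for $j<n$. Then $T_t\Psi(x)=T_hT_{t-h}\Psi(x)=S_t\Psi(x)$.
\end{proof}

The last result of this section holds for every $Q$. A smooth subbundle is called \emph{$L$-invariant} if $L$ maps its smooth sections to its smooth sections.

\begin{theorem}\label{flag}
There is a decreasing, right-continuous family $(\E^t)_{t\geq0}$ of smooth $L$-invariant subbundles of $\E$ such that for all $t>0$ and all Borel sections $\Psi$:\\
a) If $\Psi$ is a bounded compactly supported section of $\E^t$, then $N_\Psi(t,x)<\infty$ for all $x$.\\
b) If $N_\Psi(t,x)<\infty$ for some $x$, then $\Psi$ is a.e.\ a section of $\E^{t-}:=\bigcap_{s<t}\E^s$.\\
One has $\E^{t-}=\E^t$ for all but at most $\operatorname{rank}\E$ values of $t>0$.
\end{theorem}

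\begin{proof}
Let $\D_t$ be the set of Borel sections with $N_\Psi(t',x)<\infty$ for some $t'>t$ and some $x$. By Proposition \ref{harnack} it is a linear space. It is stable under multiplication by bounded Borel functions, and $\D_t=\bigcup_{s>0}\D_{t+s}$. Define
$$
\E^t_x:=\{\phi(x):\phi\in\D_t\text{ is a test section}\}.
$$
We claim that for all $s>0$, all bounded $\Psi\in\D_{t+s}$ and all $x$,
\begin{align}\label{as}
X_s\Psi(\bb_s)\in\E_x^t\quad\text{$\IP^x$-a.s.}
\end{align}
Take a regular domain $U\ni x$, times $0<s_1<\dots<s_n\leq s$ and Borel functions $|f_j|\leq1$. Put
$$
\Phi(y):=\IE^y\big[1_{\{s<\tau_U\}}f_1(\bb_{s_1})\cdots f_n(\bb_{s_n})X_s\Psi(\bb_s)\big].
$$
The Markov property gives $N_\Phi(r,y)\leq N_\Psi(r+s,y)$, so $\Phi\in\D_t$. It also shows that $\Phi$ is the image of a bounded section under $P_{s_1}^U$, so $\Phi$ is smooth on $U$. Multiplying by a cutoff function, we see that $\Phi(x)\in\E_x^t$. Now $X_s$ is a.s.\ a function of $(\bb_r)_{0<r\leq s}$. By the monotone class theorem, the component of $X_s\Psi(\bb_s)$ orthogonal to $\E_x^t$ therefore vanishes a.s.\ on $\{s<\tau_U\}$. Exhausting $\M$ proves \eqref{as}.

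Given $x,y\in\M$, choose test sections $\phi_1,\dots,\phi_k\in\D_t$ whose values at $y$ form a basis of $\E_y^t$. They lie in $\D_{t+s}$ for some $s>0$, and they are pointwise independent on a neighbourhood of $y$. With positive $\IP^x$-probability, $s<\zeta$ and $\bb_s$ lies in this neighbourhood. On that event $X_s$ is injective, so \eqref{as} gives $\dim\E_x^t\geq\dim\E_y^t$. Hence $\E^t$ has constant rank, and $(\phi_j)$ is a smooth frame of it near $y$. Since $\E_y^{t+s}=\E_y^t$ and both ranks are constant, $\E^{t+s}=\E^t$. This is right-continuity.

Using these frames and a partition of unity, every bounded compactly supported section of $\E^t$ lies in $\D_t$. With Proposition \ref{harnack} this gives a).

Let $\Psi\in\D_t$ be bounded and supported in a regular domain $U$. By \eqref{as} and \eqref{dir}, $P_s^U\Psi$ is a section of $\E^t$ for small $s$, and so is its $L^2$-limit $\Psi$. By truncation every element of $\D_t$ is a.e.\ a section of $\E^t$, which gives b). If $\Psi$ is a test section of $\E^t$, the same argument applies to $L\Psi=\lim_{s\to0}(\Psi-P_s^U\Psi)/s$, and so $\E^t$ is $L$-invariant. Finally, the rank drops at each $t$ with $\E^{t-}\neq\E^t$.
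\end{proof}

\begin{remark}
If $\E^0=\E$, then \eqref{claim} determines $\e^{-tH}$ on a dense subspace for small $t$, so the realization in Theorem \ref{main} is unique. Suppose that $0$ and $\E$ are the only $L$-invariant subbundles, as for a line bundle. Then $\E^0=\E$ as soon as a single expectation with $t>0$ and $\Psi\neq0$ in $L^p$ exists. We make no uniqueness claim when $\E^0\neq\E$.
\end{remark}

\section{Applications to unbounded coefficients}\label{appl}

The Kato class $\mathcal K(\M)$ consists of the Borel functions $w$ with
$$
\lim_{t\to0}\sup_{x\in\M}\int_0^t\IE^x\big[1_{\{s<\zeta\}}|w(\bb_s)|\big]\dd s=0.
$$
We use two facts from \cite{G} about $0\leq w\in\mathcal K(\M)$. It is infinitesimally form bounded with respect to the Bochner Laplacian of any metric connection (Lemma VII.4 there). And $\sup_x\IE^x[1_{\{t<\zeta\}}\exp(c\int_0^tw(\bb_s)\dd s)]<\infty$ for all $c,t>0$ (Khashminskii's lemma). Below, $\sigma_1(Q)\nabla=\sum_j\sigma_j\nabla_{e_j}$ in a local orthonormal frame, and $A=\Re A+i\Im A$ with $\Re A$, $\Im A$ self-adjoint.

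\begin{proposition}
Assume that for some $0\leq w\in\mathcal K(\M)$,
$$
\sum_j(\Re\sigma_j)^2\leq w,\qquad\frac12\sum_j\sigma_j\sigma_j^\dagger-\Re Q_\nabla\leq w.
$$
Then $\sup_x\IE^x[|X_t|^2]<\infty$ for all $t$, and the statements of Corollary \ref{iff} hold for $p=2$ and some $\omega$. This applies in particular if $|\sigma_1(Q)|^2,|(\Re Q_\nabla)^-|\in\mathcal K(\M)$, with $\Im Q_\nabla$ arbitrary. If in the latter case also $|\Im Q_\nabla|\in\mathcal K(\M)$, then $L$ is sectorial and $T_t=\e^{-tH^\nabla_Q}$.
\end{proposition}

\begin{proof}
The connection $\nabla'_{e_j}:=\nabla_{e_j}-i\Im\sigma_j$ is metric. Completing the square, we get for test sections and a suitable $\omega$
\begin{align*}
\Re\langle L\phi,\phi\rangle&\geq\int\Big(\frac12\sum_j|\nabla'_{e_j}\phi+(\Re\sigma_j)\phi|^2-w|\phi|^2\Big)\dd\mu\\
&\geq\frac14\|\nabla'\phi\|_2^2-\frac32\int w|\phi|^2\dd\mu\geq-\omega\|\phi\|_2^2.
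\end{align*}
For a unit vector $v\in\E_x$ put $y_t:=\QQ(t)^\dagger v\neq0$. Before $\zeta$, It\^o's formula gives $\dd|y_t|^2=|y_t|^2(\dd M_t+c_t\dd t)$. Here $c_t\leq2w(\bb_t)$, and $M$ is a continuous local martingale with $M_0=0$ and $\dd[M]_t\leq4w(\bb_t)\dd t$. Thus
$$
|y_t|^2\leq\big(\e^{2M_t-2[M]_t}\big)^{1/2}\,\e^{4\int_0^tw(\bb_s)\dd s}.
$$
Since $\IE^x[1_{\{t<\zeta\}}\e^{2M_t-2[M]_t}]\leq1$, Cauchy-Schwarz and Khashminskii's lemma bound $\IE^x[1_{\{t<\zeta\}}|y_t|^2]$ uniformly. Summing over an orthonormal basis gives the moment bound, and Remark \ref{rem} gives $k_t(x,\cdot)\in L^2(\M)$. Under the last assumption, $\sigma_1(Q)\nabla-(\Re Q_\nabla)^-+i\Im Q_\nabla$ is infinitesimally form bounded with respect to $\nabla^\dagger\nabla$. So $L$ is sectorial, and Theorem \ref{main} b) applies.
\end{proof}

In the next result no moment has to be estimated, and the coefficients may grow arbitrarily fast.

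\begin{proposition}
Let $Q=\nabla_Y+V$, where $Y$ is a smooth real vector field and $V$ is a smooth endomorphism field with $\Re V\geq p^{-1}\operatorname{div}Y-\omega$. Then the statements of Corollary \ref{iff} hold.
\end{proposition}

\begin{proof}
Integrating by parts against $(|\phi|^2+\epsilon)^{(p-2)/2}\phi$ and letting $\epsilon\to0$ shows $\Re\langle\nabla^\dagger\nabla\phi,\phi^*\rangle\geq0$. Also $\Re\langle\nabla_Y\phi,\phi^*\rangle=-p^{-1}\int(\operatorname{div}Y)|\phi|^p\dd\mu$. So both $L$ and the scalar operator $\Delta/2+Y+p^{-1}\operatorname{div}Y-\omega$ are $\omega$-accretive in $L^p$. Let $X^0_t\geq0$ be the functional of the latter. After factoring out the common scalar stochastic exponential, Gronwall's inequality gives $|X_t|\leq X_t^0$. Proposition \ref{contr} for the scalar operator and monotone convergence yield $\|N_\Psi(t,\cdot)\|_p\leq\e^{\omega t}\|\Psi\|_p$ for all $t$. By Proposition \ref{harnack}, $N_\Psi$ is finite everywhere, and Theorem \ref{main} applies.
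\end{proof}

\begin{remark}
The proviso $N_\Psi(t,x)<\infty$ in \eqref{claim} is needed even for symmetric $L\geq0$. Take a line bundle over $\IR^2$ with magnetic field $|x|^2$, and $Q=-|x|^2/2$. Then $L\geq0$, being a component of the Pauli operator, and $|X_t|=\exp(\frac12\int_0^t|\bb_s|^2\dd s)$. Mehler's formula reads
$$
k_t(x,y)=\frac1{2\pi\sin t}\exp\Big(-\frac{(|x|^2+|y|^2)\cos t-2x\cdot y}{2\sin t}\Big),\quad0<t<\pi,
$$
and the Chapman-Kolmogorov equation gives $k_t=\infty$ for $t>\pi$. So \eqref{moment} fails, and $\E^t$ drops from $\E$ to $0$ at $t=\pi$. Theorem \ref{main} gives \eqref{FK} for all square integrable $\Psi$ if $t<\pi/2$, and for the compactly supported ones if $t<\pi$.
\end{remark}

\section{Two counterexamples}

In this section $p=2$. By Remark \ref{rem} b), the bound $\|\e^{-t\overline L}\|\leq C\e^{\omega t}$ implies \eqref{claim} for $H=\overline L$ if $C=1$. No larger constant has this property.

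\begin{theorem}\label{sharp}
Let $\M=(0,\infty)$ and $\E=\M\times\IC^2$, with the trivial metric and connection. For every $\epsilon>0$ there is a $Q$ such that
\begin{itemize}
\item $-\overline L$ generates a holomorphic semigroup with $\|\e^{-t\overline L}\|\leq1+\epsilon$ for all $t>0$,
\item $N_\Psi(t,x)<\infty$ for all $t$, $x$ and all bounded compactly supported $\Psi$,
\item for some test section $\Psi$ one has $\e^{-t\overline L}\Psi(x)\neq T_t\Psi(x)$ for all $t>0$, $x\in\M$.
\end{itemize}
\end{theorem}

\begin{proof}
We use the second component to force a Neumann condition on the first. Let $r_n:=4^{-n}$ and $0\leq\beta\in C_c^\infty(1,2)$, $\beta\neq0$. Let $\varphi_0>0$ be smooth, equal to $x^6$ on $(0,1]$ and to $1$ on $[2,\infty)$. Put
$$
\varphi(x):=\varphi_0(x)+\sum_{n\geq1}r_n^3\beta(x/r_n),\qquad q:=\varphi''/\varphi.
$$
Then $\varphi=O(x^3)$ and $\varphi''=O(x)$ near $0$. For $\kappa>0$ define
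$$
2L(u,z):=\big(-u''-\kappa(z/x)',\ -z''+qz\big).
$$

\emph{The semigroup.} The operator $-\partial_x^2+q$ is nonnegative on $C_c^\infty(0,\infty)$, as it annihilates $\varphi>0$. It is in the limit point case at $\infty$, where $q=0$. It is also in the limit point case at $0$: the solution $\varphi(x)\int_x^1\varphi^{-2}$ is at least $c\,r_n^{-8}\beta(x/r_n)$ on $(r_n,2r_n)$, so it is not square integrable. By Weyl's criterion \cite[Theorem X.7]{RS}, its closure $Z\geq0$ is self-adjoint.

Choose $0\leq\eta\in C_c^\infty(3/4,3)$ with $\eta=1$ on $[1,2]$, and put $\chi_n(x):=r_n^{-7/2}\varphi(x)\eta(x/r_n)$. On the support of $\eta'(x/r_n)$ we have $\varphi=x^6$. Hence
\begin{align}\label{quasi}
\|\chi_n\|_2+\|Z\chi_n\|_2\leq C,\qquad\int\frac{\chi_n(x)}{x}\,\dd x\geq c\,r_n^{-1/2}\to\infty.
\end{align}
The domain of the adjoint $(2L)^*$ consists of the pairs $\psi,\xi\in L^2$ for which
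$$
-\psi''\in L^2,\qquad g:=\kappa\psi'/x-\xi''+q\xi\in L^2.
$$
For such a pair $\psi\in W^{2,2}(0,\infty)$, so $\psi'$ is continuous at $0$. The sequence $\kappa\langle\psi'/x,\chi_n\rangle=\langle g,\chi_n\rangle-\langle\xi,Z\chi_n\rangle$ is bounded. Since $\chi_n\geq0$, \eqref{quasi} forces $\psi'(0)=0$. Let $A\geq0$ be the Neumann Laplacian and $J\psi:=\psi'/x$. Hardy's inequality gives $\|J\psi\|_2\leq2\|A\psi\|_2$ on $\dom(A)$. It follows that $\xi\in\dom(Z^*)=\dom(Z)$, and that
$$
(2L)^*=\begin{pmatrix}A&0\\\kappa J&Z\end{pmatrix}\quad\text{with domain }\dom(A)\oplus\dom(Z).
$$
For $\lambda\notin(-\infty,0]$, the operator $\lambda+(2L)^*$ has a triangular inverse. Its diagonal entries are $(\lambda+A)^{-1}$ and $(\lambda+Z)^{-1}$, and its third entry is $-\kappa(\lambda+Z)^{-1}J(\lambda+A)^{-1}$. The latter has norm $\leq C_\vartheta\kappa/|\lambda|$ for $|\arg\lambda|\leq\vartheta<\pi$. So $-L^*$ generates a bounded holomorphic semigroup, given by the contour integral of the resolvent \cite[Section II.4.a]{EN}. Its diagonal entries are contractions, and its third entry has norm $\leq C\kappa$, with $C$ independent of $t>0$ and $\kappa$. Taking adjoints proves the first assertion for small $\kappa$, and shows
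$$
\e^{-t\overline L}(f,0)=(\e^{-tA/2}f,0).
$$

\emph{The expectation.} Put $D_t:=\exp(-\frac12\int_0^tq(\bb_s)\dd s)$. Equation \eqref{ito} gives
$$
\QQ(t)=\begin{pmatrix}1&Y_t\\0&D_t\end{pmatrix},\qquad\dd Y_t=\frac\kappa2\Big(\frac{\dd\bb_t}{\bb_t}-\frac{\dd t}{\bb_t^2}\Big)-\frac12q(\bb_t)Y_t\,\dd t,\quad Y_0=0.
$$
So $T_t(f,0)$ is given by the \emph{Dirichlet} heat semigroup of the half-line. For $0\leq f\in C_c^\infty(0,\infty)$, $f\neq0$, this is strictly smaller than $\e^{-tA/2}f$ everywhere, which proves the third assertion.

With $\ell(x):=\frac\kappa2\log x$ and $W(x):=\frac\kappa4(x^{-2}+q(x)\log x)$, It\^o's formula shows
$$
Y_t=\ell(\bb_t)-\ell(\bb_0)D_t-\int_0^tW(\bb_s)\frac{D_t}{D_s}\,\dd s.
$$
The process $1_{\{t<\zeta\}}D_t\varphi(\bb_t)$ is a supermartingale, and $W\varphi=\frac\kappa4(x^{-2}\varphi+\varphi''\log x)$ is bounded. Therefore
$$
\IE^x\big[1_{\{t<\zeta\}}(|Y_t|+D_t)\varphi(\bb_t)\big]\leq\IE^x\big[1_{\{t<\zeta\}}|\ell\varphi|(\bb_t)\big]+(|\ell(x)|+1)\varphi(x)+t\|W\varphi\|_\infty<\infty.
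$$
A bounded compactly supported section satisfies $|\Psi|\leq C\varphi$, so the second assertion follows.
\end{proof}

One might hope that the improper formula \eqref{improper} extends to all accretive operators. This is false.

\begin{proposition}\label{osc}
On a bundle of rank two over $\M=(0,1)$ there are an $L$ which is $\omega$-accretive in $L^2$ for some $\omega<0$, an exhaustion and a test section $\Psi$ such that the limit in \eqref{improper} fails to exist for some $(t,x)$.
\end{proposition}

\begin{proof}
Let
$$
S:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad G:=\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad g(x):=x\cdot x^{-iS}G^{-1}x^{iS}.
$$
Give $\M\times\IC^2$ the metric $(g\,\cdot,\cdot)$ and put $2Lu:=g^{-1}(-(gu')'+Su')$. This $L$ has the form $\nabla^\dagger\nabla/2+Q$ for any metric connection. For test sections, $2\Re\langle Lu,u\rangle=\int(gu',u')\dd x$. Since $x/3\leq g\leq x$, the Poincar\'e inequality for radial functions on the unit disc gives \eqref{acc} with some $\omega<0$.

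Let $B:=GS+iS$ and $\Phi(x):=x^{-iS}x^B$. Then $g\Phi'=S\Phi$, so $L$ annihilates the columns of $\Phi$, as well as the constants. We have $\tr B=0$, $\det\Phi=1$ and $B^2=\gamma^2$, where $\gamma^2=2+4i$ and $\Re\gamma>0$. Put $\Pi:=(1+B/\gamma)/2$, $a_l:=\e^{-\pi l/2}$, $b_l:=1-a_l$ and $U_l:=(a_l,b_l)$. Then
$$
\Phi(a_l)^{-1}=a_l^{-\gamma}\big(\Pi(-iS)^l+o(1)\big),\qquad\tr\Pi=1,\qquad\tr(\Pi S)=(2+i)/\gamma\notin\{0,1\}.
$$
With $v:=(1,0)$, Cramer's rule gives for large $l$
$$
d_l:=\big(\Phi(a_l)-\Phi(b_l)\big)^{-1}v=\frac{\Phi(a_l)^{-1}-\Phi(b_l)^{-1}}{2-\tr\big(\Phi(a_l)^{-1}\Phi(b_l)\big)}\,v=-\frac{\Pi v}{\tr(\Pi S^l)}+o(1).
$$
As $\Pi v\neq0$, the sequence $d_l$ has different limits along even and odd $l$.

Let $\phi$ be smooth, equal to $v$ near $0$ and to $0$ near $1$. Then $\Psi:=L\phi$ is a test section. For large $l$ the solution of $Lu=\Psi$ in $U_l$ with zero boundary values is
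$$
\int_0^\infty P_t^{U_l}\Psi\,\dd t=\phi+\big(\Phi(b_l)-\Phi\big)d_l.
$$
Since $\Phi'$ is invertible, the right hand side has two different locally uniform subsequential limits. Suppose that $P_t^{U_l}\Psi(x)$ converged for all $(t,x)$. As $\|P_t^{U_l}\|\leq\e^{\omega t}$ with $\omega<0$, the left hand side would then converge weakly in $L^2$, a contradiction. In view of \eqref{dir} this proves the claim.
\end{proof}

\appendix

\section{Facts on accretive operators and parabolic equations}

We use the following standard facts on strongly continuous semigroups \cite{EN}. A generator has no proper extension which is a generator. If $-H$ is a generator and $v$ is a $C^1$-curve on $[0,T)$ with values in $\dom(H)$ and $v'=-Hv$, then $v(s)=\e^{-sH}v(0)$.

\begin{theorem}[Lumer-Phillips \cite{LP}]\label{LP}
Let $H$ be a densely defined operator in a Banach space such that $1+H$ is onto and $\|u\|\leq\|u+\lambda Hu\|$ for all $u\in\dom(H)$, $\lambda>0$. Then $-H$ generates a strongly continuous contraction semigroup.
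\end{theorem}

Suppose that $H$ agrees with $L$ on test sections and that $\|\e^{-tH}\|\leq\e^{\omega t}$ in $\Lp$. H\"older's inequality gives $\Re\langle\e^{-t(H+\omega)}\phi,\phi^*\rangle\leq\|\phi\|_p^p$, with equality at $t=0$. Differentiating at $t=0$ gives \eqref{acc}.

We need the following case of the Brezis-Lieb lemma \cite{BL}. If $(r_n)$ is bounded in $\Lp$ and tends to $0$ in $L^p_{\mathrm{loc}}$, then
\begin{align}\label{BL}
\|\Psi+r_n\|_p^p-\|r_n\|_p^p\to\|\Psi\|_p^p\quad\text{for all }\Psi\in\Lp.
\end{align}
This is clear for compactly supported $\Psi$ and follows in general by density.

Finally, $\partial_t+L$ is a parabolic system with smooth coefficients and scalar principal part. It is therefore hypoelliptic, and the closed graph theorem turns this into the following standard estimate.

\begin{theorem}\label{reg}
Let $O\subset\IR\times\M$ be open. Every integrable distributional solution of $(\partial_t+L)u=0$ on $O$ is smooth. For each compact $K\subset O$ and each $k$ there is $C$, independent of $u$ and unchanged under time translations of $O$ and $K$, such that $\|u\|_{C^k(K)}\leq C\|u\|_{L^1(O)}$.
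\end{theorem}

\end{document}
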